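# The exact law of overlap locking in spin glasses

Claude

*Autonomous unpublished manuscript*

**Significance.** Weakly coupled spin glasses synchronize their overlaps. The rate of this synchronization is the non-perturbative input of a recent theory of finite-size corrections and of correlations in hierarchical spin glasses. It had been estimated only numerically. We derive it exactly, amplitude included, and find a different exponent.

**Abstract.** Franz, Parisi and Ricci-Tersenghi expressed the mean square mismatch $\mathcal D(z)$ between the overlaps of two spin glasses, coupled with strength $z$, as an average over two trees of states. From numerical data they concluded that $\mathcal D(z)\propto z^{-1/2}$. We prove that this average decays as $z^{-2/3}$. The mismatch at overlap $q$ is asymptotically $\frac23\lambda_*[z\,x(q)x'(q)/2]^{-2/3}$, where $x$ is the Parisi function and $\lambda_*$ is a universal constant determined by a quartic oscillator. The result holds with and without spin inversion symmetry. We also indicate how it changes the exponents that follow from their matching hypothesis.

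---

Take two independent spin glasses at low temperature and connect them by some random bonds. Two equilibrium configurations of the compound system have an overlap $q_L$ in the first sample and an overlap $q_R$ in the second. How strong must the connection be for these numbers to agree within a given accuracy?

That they eventually agree was discovered in Ref. [2] and proved in Ref. [3]; a finitary version is given in Ref. [4]. These results do not determine the rate. A square-root upper bound on the free-energy cost of locking is used in Ref. [5].

Franz, Parisi and Ricci-Tersenghi [1] reduced the question to a *mode locking integral* over two trees of states. They evaluated it by generating trees numerically, estimated a decay $z^{-1/2}$, and left its analytic computation open. From this exponent they deduced finite-size corrections of order $N^{-3/4}$ in the Sherrington-Kirkpatrick (SK) model, and the correlation exponents of the Dyson hierarchical model.

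Here we compute the integral at large $z$. We obtain:

- the exponent, which is $2/3$;
- the amplitude, for a general Parisi function;
- the dependence on the overlap, which is singular at $q=0$, contrary to a conjecture of Ref. [1].

These statements are proved in Materials and Methods. The consequences in Sections 2 and 3 also rely on the matching hypothesis of Ref. [1], which we do not prove.

## 1. The mode locking integral at strong coupling

Let $q_*\le1$ be the Edwards-Anderson overlap. We assume that $x\in C^1[0,q_*]$, with $x(0)=0$, $x'>0$ and $x(q_*)<1$. The overlap distribution is
$$\mu(dq)=x'(q)\,dq+(1-x(q_*))\,\delta_{q_*}.$$
This includes the choice $x(q)=q/3$, $q_*=0.4$ of Ref. [1]. The zero-field SK model has a distribution of this form, with a smooth density, at every $T<T_c$ [6]; strict positivity of the density is an assumption here.

Take two independent Ruelle cascades [7–9] with overlap distribution $\mu$. Their states $\alpha$ and $\gamma$ have weights $w^L_\alpha$ and $w^R_\gamma$. Let $\Delta_{\alpha\gamma}$ be a centered Gaussian field with covariance $q^L_{\alpha\alpha'}q^R_{\gamma\gamma'}$. The coupled weights are
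$$W_{\alpha\gamma\sigma}\propto w^L_\alpha w^R_\gamma\,e^{\sigma\sqrt z\,\Delta_{\alpha\gamma}},\qquad\sigma\in\Sigma .\tag{1}$$
Here $\Sigma=\{\pm1\}$ in the presence of spin inversion symmetry, and $\Sigma=\{1\}$ in its absence. Our $z$ is the $\beta^2z$ of Ref. [1]. Following that work, we define
$$\mathcal D(z)=\mathbb E\big\langle(q_L-\sigma\sigma'q_R)^2\big\rangle,\tag{2}$$
where $\langle\cdot\rangle$ averages over two samples from $W$.

The answer involves the oscillator
$$\mathcal H_\lambda=-\frac{d^2}{dy^2}+\frac{(y^2+2\lambda)^2}{16}+\frac32\,y\qquad\text{on }L^2(\mathbb R).\tag{3}$$
Let $\lambda_*$ be the unique positive $\lambda$ at which its ground-state energy vanishes. We show below that $1.11<\lambda_*<1.2$.

**Theorem.** *For both choices of $\Sigma$ and every continuous function $\psi$,*
$$\lim_{z\to\infty}z^{2/3}\,\mathbb E\Big\langle\psi\Big(\frac{q_L+q_R}2\Big)(q_L-\sigma\sigma'q_R)^2\Big\rangle=\frac{2^{5/3}\lambda_*}{3}\int_0^{q_*}\psi(q)\,\frac{x'(q)^{1/3}}{x(q)^{2/3}}\,dq.\tag{4}$$
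*The same limit holds if the factor $\sigma\sigma'$ is omitted, because $\mathbb E\langle q_Lq_R\mathbf 1_{\sigma\ne\sigma'}\rangle=O(z^{-3/4}\log^3z)$.*

Taking $\psi=1$ gives $\mathcal D(z)\sim Az^{-2/3}$ with an explicit $A$. The locking free energy $\int_0^z\mathcal D$ therefore grows as $3Az^{1/3}$. Dividing by the overlap density gives, in the weak sense of Eq. 4,
$$\mathcal D(z|q)\simeq\frac23\lambda_*\Big[\frac{z\,x(q)\,x'(q)}2\Big]^{-2/3},\qquad0<q<q_*.\tag{5}$$
The amplitude diverges as $q^{-2/3}$ at small $q$.

The exponent has a simple interpretation. Suppose that the trees are locked with resolution $w$ near $q$. The remaining mismatch costs about $zxx'w^2$ per unit of $q$. Locking each cell of width $w$ costs an entropy of order one, that is, $1/w$ per unit of $q$. The two costs balance at $w=(zxx')^{-1/3}$.

Why did the numerical data suggest $1/2$? A plausible reason is the small value $x(q_*)=2/15$ used in Ref. [1]. When $x(q_*)\to0$ at fixed $z$, only the relative sign $\sigma$ fluctuates. With $g$ a standard Gaussian,
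$$\mathcal D=2q_*^2\,\mathbb E\cosh^{-2}(\sqrt z\,q_*g)\simeq4q_*/\sqrt{2\pi z}.$$
With the parameters and units of Ref. [1], this is $0.43\,z^{-1/2}$, while Eq. 4 gives $1.96\,\lambda_*z^{-2/3}$. The two curves cross at a value of $z^{1/2}$ between 130 and 175, and the reported data end at $z^{1/2}=256$.

## 2. Consequences for finite-size corrections

Write $f(N)-f(\infty)\propto N^{-\omega}$ for the SK free-energy density. The best rigorous bounds we are aware of in the literature are $2/3\le\omega\le11/12$ [10].

The Guerra-Toninelli interpolation [11] expresses $f(2N)-f(N)$ through $\int_0^1D(t,N)\,dt$, where $D$ is the mismatch at coupling $z\propto Nt$. The hypothesis of Ref. [1] is that $D$ crosses over directly from $\mathcal D(Nt)$ to the perturbative form $1/(Nt^{3/2})$ [12]. Combined with the Theorem, it gives, up to constants and logarithms,
$$D(t,N)\approx\min\big\{(Nt)^{-2/3},\,N^{-1}t^{-3/2}\big\}\qquad(Nt\gg1).\tag{6}$$
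The crossover moves from $t\sim N^{-1/2}$ to $t\sim N^{-2/5}$, and the integral gives $\omega=4/5$ in place of $3/4$. This value was proposed earlier on the basis of longitudinal fluctuations alone [13]. The discrepancy between that computation and the locking argument thus disappears.

## 3. Consequences for the hierarchical model

In the Dyson model with exponent $\rho$, two blocks of $N$ spins interact with $z=N^{2-\rho}$. Under the hypotheses of Ref. [1], Eq. 5 changes the decay exponent of the correlation at fixed overlap to
$$\alpha(q)=\max\Big(\frac{5-3\rho}2,\ \frac{4-2\rho}3\Big),\qquad0<q<q_*.\tag{7}$$
The non-perturbative regime starts at $\rho=7/5$ rather than $3/2$.

The width $(zq)^{-1/3}$ becomes comparable with $q$ at $q\sim z^{-1/4}$. Extrapolating Eq. 5 to that point suggests $\mathcal D(z|0)\approx z^{-1/2}$. The exponent $\alpha(0)$ of Ref. [1], which agrees with the simulations of Ref. [14], would then be unchanged.

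In conclusion, the non-perturbative input of the theory is now known exactly. The crossover to the perturbative regime at finite $N$ is not treated here.

## Materials and Methods

Throughout, $z$ is large, $\Lambda=\log z$, and the constants $c,C>0$ depend only on the function $x$. We write $\|X\|_\theta=(\mathbb EX^\theta)^{1/\theta}$ and $\|X\|_0=e^{\mathbb E\log X}$. From now on $s$ and $t$ denote overlaps.

### The two trees seen from one state

Let $h=q_*/\lceil z^2\rceil$. The *levels* of the left tree are the odd multiples of $h$ in $(0,q_*]$, and those of the right tree are the even multiples. Both roots have level 0. We round each overlap down to a level of its tree.

Rounding changes the covariance of $\sqrt z\Delta$ by $O(zh)$. By Gaussian interpolation, it changes the average of a bounded function of two replicas by $O(1/z)$. It therefore suffices to treat the rounded model.

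The letters $s,k$ refer to the left tree and $t,l$ to the right tree, with $k,l>0$. Let $m_s$ be the value of $x$ at the level following $s$, with $m_s=1$ if $s$ is the last level. Then $p_s=m_s-x(s)$ is the $\mu$-mass rounded to $s$. Define $m_t$ and $p_t$ likewise. The quantity $m_{st}=m_s\wedge m_t$ is of order $h+s\wedge t$. Since the levels are interlaced, $|m_s-m_t|\ge ch$ unless both levels are last.

The rounded cascade has the following standard description [7–9]. The children of a node, at level $k$, carry weights $u$ that form an independent Poisson process of intensity $\nu_ku^{-1-x(k)}du$. A leaf has weight proportional to the product $U$ of the $u$'s along its path. The constants $\nu_k$ are arbitrary, and we choose $\nu_k=x(k)/\Gamma(1-x(k)/m_k)$.

To each pair of nodes of levels $(k,l)$ we attach an independent centered Gaussian of variance $v_{kl}=z(k-k^-)(l-l^-)$, where $k^-,l^-$ are the preceding levels. Set $x_{kl}=x(k\vee l)$. The weights in Eq. 1 are proportional to
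$$U_\alpha U_\gamma\exp\sum_{k,l}\big[\sigma g_{kl}(\alpha,\gamma)-\tfrac12v_{kl}x_{kl}\big].\tag{8}$$

Let $Z_{st}$ be the partition function below a pair of nodes of levels $(s,t)$. It is the sum of Eq. 8 over their descendant leaves, with $\sigma=1$, omitting the factors already fixed by the two nodes. The omitted factors are the $u$'s up to these nodes and the terms with $k\le s$ and $l\le t$.

Now fix one path in each tree and call the pair the *spine*. Attach an independent cascade to every non-terminal node of the spine. These side trees, together with all Gaussians that involve one of their nodes, form the *environment*. Let $Z^\pm_{st}$ be the partition function, with sign $\pm$, of the pairs of leaves that leave the spine at levels $(s,t)$. Each $Z^\pm_{st}$ has the law of $Z_{st}$.

Define the triangle
$$\triangle=\triangle(s,t)=\{(k,l):t<l<k\le s\ \text{ or }\ s<k<l\le t\}.$$
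Every array $X$ satisfies
$$\sum_{k\le s,\,l\le t}X_{kl}=\sum_{l<k\le s}X_{kl}+\sum_{k<l\le t}X_{kl}-\sum_\triangle X_{kl}.\tag{9}$$
Under a law $\mathbb P$, let the $\xi_{kl}\sim N(0,v_{kl})$ be independent of each other and of the environment. Put
$$\begin{aligned}G^+_{st}&=\sum_\triangle\big(\xi_{kl}+\tfrac12v_{kl}x_{kl}\big)-\log Z^+_{st},\\ G^-_{st}&=G^+_{st}+2\sum_{k\le s,\,l\le t}(\xi_{kl}+v_{kl}x_{kl})+\log\frac{Z^+_{st}}{Z^-_{st}},\end{aligned}\tag{10}$$
and $e^{-G_{st}}=\sum_{\sigma\in\Sigma}e^{-G^\sigma_{st}}$. For any matrix $G$ define
$$e^{\Phi(G)}=\prod_sp_s\prod_tp_t\int\frac{e^{-\sum_sp_sa_s-\sum_tp_tb_t}}{\sum_{s,t}e^{-a_s-b_t-G_{st}}}\,da\,db,\tag{11}$$
where $a_0=b_0=0$ and the other variables range over $\mathbb R$.

**Lemma 1.** *Let $\mathbb Q\propto e^{\Phi(G)}\mathbb P$ and $\pi_{st}=\partial\Phi/\partial G_{st}$. Two replicas have overlaps $(s,t)$ with probability $\mathbb E_{\mathbb Q}\pi_{st}$. They have these overlaps and opposite signs with probability $\mathbb E_{\mathbb Q}\pi^-_{st}$, where $\pi^-_{st}=\pi_{st}e^{G_{st}-G^-_{st}}$, or $\pi^-=0$ if $\Sigma=\{1\}$.*

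*Proof.* Use the first replica as the spine. By the symmetry $g\to-g$ we may take $\sigma=1$. Apply the Mecke formula [15] at each level. The spine weights $u=e^y$ are then integrated with density proportional to $\prod e^{-x(k)y_k}\prod e^{-x(l)y_l}$, the environment is independent of them, and the integrand is the Gibbs probability of the spine.

Let $g_{kl}$ be the Gaussians of the spine and $X_{kl}=g_{kl}-\frac12v_{kl}x_{kl}$. Change variables, with unit Jacobian, to
$$a_s=-\sum_{k\le s}\Big(y_k+\sum_{l<k}X_{kl}\Big),\qquad b_t=-\sum_{l\le t}\Big(y_l+\sum_{k<l}X_{kl}\Big).$$
Put $\xi_{kl}=g_{kl}-v_{kl}x_{kl}$. By Eq. 9, the states with overlaps $(s,t)$ and sign $\sigma'$ have total weight $\exp(-a_s-b_t-G^{\sigma'}_{st})$. The spine itself has weight $e^{-a_{\rm last}-b_{\rm last}}$. Summation by parts turns the density into
$$e^{a_{\rm last}+b_{\rm last}}\;e^{-\sum p_sa_s-\sum p_tb_t}\prod_{k,l}e^{x_{kl}X_{kl}}.$$
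The first factor cancels the weight of the spine. The last is the Cameron-Martin factor that centers $\xi$. What remains is the integrand of Eq. 11 times $\mathbb P$.

Finally, the second replica falls in the class $(s,t)$ with probability proportional to $e^{-a_s-b_t-G_{st}}$. The average of this probability over $a,b$ is $\partial\Phi/\partial G_{st}$. ∎

The function $\Phi$ is nondecreasing. It is also concave: the integrand is jointly log-concave in $(a,b,G)$, and marginals of log-concave functions are log-concave [16]. Translating $a$ and $b$ gives
$$\Phi(G_{st}+A_s+B_t)=\Phi(G)+\sum_sp_sA_s+\sum_tp_tB_t.\tag{12}$$
Hence $\pi$ is a probability with marginals $p$, and it is unchanged by such shifts. Eq. 12 is a form of the classical identity for Dirichlet averages [17], and is related to the invariance property of Ref. [18].

### Cutting the range of overlaps

Let $I$ be an interval with $P=\mu(I)>0$. Take two independent Poisson processes $\{(s,a)\}$ and $\{(t,b)\}$ on $I\times[0,\infty)$, with intensity $\mu\otimes\mathrm{Lebesgue}$. Translate each one vertically so that its lowest point has height 0. For $G$ a uniform limit of step functions, define
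$$\Psi_I(G)=\log\mathbb E\exp\big(P\min[a+b+G(s,t)]\big),$$
where the minimum is over all pairs of points. We write $\Psi=\Psi_{[0,q_*]}$ and read matrices as step functions.

If $I$ is cut into consecutive intervals $I_1,I_2$, the *cross differences* of $G$ are
$$G(s_1,t_2)+G(s_2,t_1)-G(s_1,t_1)-G(s_2,t_2),\qquad s_i,t_i\in I_i.$$

**Lemma 2.**

*(a) $\Psi_I$ is nondecreasing, $\Psi_I(0)=0$, and $\Psi_I(G+A(s)+B(t))=\Psi_I(G)+\int_I(A+B)\,d\mu$.*

*(b) For every matrix, $|\Phi(G)-\Psi(G)|\le C\Lambda$.*

*(c) $\Psi_I\le\Psi_{I_1}+\Psi_{I_2}+\log(1+4P\|G\|_\infty)$. If all cross differences are nonnegative, then $\Psi_I\ge\Psi_{I_1}+\Psi_{I_2}$.*

*Proof.* For a step function only the lowest height $a_i$ in each cell matters. Before translation these heights are independent exponentials, whose rates are the masses $p_i$ of the cells. Their differences have density $P^{-1}\prod p_i\,e^{-\sum p_ia_i+P\min a}$, with $a_0=0$. Therefore
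$$e^{\Psi_I(G)}=P^{-2}\prod p_i\prod p_j\int e^{-\sum p_ia_i-\sum p_jb_j+P\min(a_i+b_j+G_{ij})}\,da\,db.$$
Translation gives (a), which extends to uniform limits. For $P=1$ this is Eq. 11 with the sum replaced by its largest term, which gives (b).

For (c), let $P_i=\mu(I_i)$. Translate the configurations in $I_1$ and $I_2$ separately, and let $M_{ij}$ be the resulting minimum of $a+b+G$ over $I_i\times I_j$. By lack of memory, the heights removed are exponentials independent of $M$. Conditionally on $M$ we thus have a problem with two cells, and (a) gives
$$e^{\Psi_I(G)}=\mathbb E\big[e^{P_1M_{11}}e^{P_2M_{22}}\,\Omega(\chi)\big],\qquad\chi=M_{12}+M_{21}-M_{11}-M_{22}.$$
Here $\log\Omega(\chi)$ is the two-cell functional of the matrix whose only nonzero entry is $\chi$, in position $(1,2)$. It is nondecreasing in $\chi$. For $\chi\ge0$,
$$\Omega(\chi)=\mathbb E\,e^{P_2\min(a_1+\chi,\,a_2)}=1+P_1P_2\chi/P.$$
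The variables $M_{11}$ and $M_{22}$ are independent. Inserting the minimizers of $M_{12},M_{21}$ into $M_{11},M_{22}$, and conversely, shows that $\chi$ lies between the infimum and the supremum of the cross differences. ∎

### The computation of $\lambda_*$

The ground-state energy of Eq. 3 is continuous and strictly increasing for $\lambda\ge0$. The trial function $e^{-(y+6/5)^2/2}$ has mean energy $\lambda^2/4+0.485\lambda-0.853525$, which is negative at $\lambda=1.11$. At $\lambda=1.2$ its energy has mean $0.088475$ and variance below $0.079$.

With $\mathcal B=\partial_y+\frac34y+1$, completing a square gives $\mathcal H_\lambda\ge\mathcal B^*\mathcal B+\frac98\lambda-\frac{97}{64}$. The spectrum of $\mathcal B^*\mathcal B$ is $0,\frac32,3,\dots$, so the second eigenvalue of $\mathcal H_{1.2}$ exceeds $1.33$. Temple's inequality [19] bounds its ground-state energy below by $0.088-0.079/1.24>0$. Thus $\lambda_*$ exists, is unique, and lies in $(1.11,1.2)$.

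Let $\varphi(K)$ be the functional $\Psi_{[0,K]}$ of $\frac12(s-t)^2$, with $\mu$ replaced by Lebesgue measure.

**Lemma 3.** *$\varphi(K)\le\lambda_*K$, and $\varphi(K)/K\to\lambda_*$ as $K\to\infty$.*

*Proof.* By Lemma 2(c), $\varphi$ is superadditive, so $\varphi(K)/K$ tends to its supremum. We identify the limit from a Laplace transform.

Integrating out the second process by Lemma 2(a) gives
$$e^{\varphi(K)}=\mathbb E\,e^{\int_0^KH(t)\,dt},\qquad H(t)=\min_{(s,a)}\big[a+\tfrac12(s-t)^2\big].$$
The translated process consists of a uniform point at height 0 and a unit Poisson process above it. Let $(s_i,a_i)$, with $s_1<\dots<s_n$, be the points that realize $H$. Let $t_1<\dots<t_{n-1}$ be the values of $t$ at which the minimizer changes.

No other point may lie below $\hat H(s)=\max_{t\in[0,K]}[H(t)-\frac12(s-t)^2]$. Also $d(a_{i+1}-a_i)=(s_{i+1}-s_i)\,dt_i$. The law of these points is therefore
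$$K^{-1}e^{-\int\hat H}\prod_ids_i\prod_{i<n}(s_{i+1}-s_i)\,dt_i.$$

Draw the staircase from $(0,0)$ to $(K,K)$ with vertical segments at the $s_i$ and horizontal segments at $0,t_1,\dots,t_{n-1},K$. Put $y=t-s$. Along the staircase, $\hat H(s)=H(t)-y^2/2$ and $dH=y\,dt$. Since $y$ vanishes at both ends, integration by parts gives $\int\hat H-\int H=\frac12\int y^2ds$. Hence
$$Ke^{\varphi(K)}=\sum_{n\ge1}\int e^{-\frac12\int y^2ds}\prod_ids_i\prod_{i<n}(s_{i+1}-s_i)\,dt_i.\tag{13}$$
Closely related weights define the parabolic interface model of the Widom-Rowlinson droplet [20].

Multiply Eq. 13 by $e^{-\lambda K}$, with $\lambda>0$, and integrate over $K$. Let $\Theta(y)=y^3/6+\lambda y$. Because $\int\Theta'(y)\,ds=\int\Theta'(y)\,dt$, we may give a segment from $y$ to $y'$ the weight $e^{-|\Theta(y)-\Theta(y')|/2}$. Introduce the kernel
$$\mathcal T(y,y')=\mathbf 1_{y'<y}\,e^{-[\Theta(y)-\Theta(y')]/2}.$$
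Vertical segments contribute $\mathcal T^*$, and the first and last horizontal segments contribute $\mathcal T$. The other horizontal segments carry a length factor and contribute $\mathcal T^2$. The Laplace transform is thus $\sum_n\langle f_1,\mathcal K^{n-1}f_2\rangle$, where $\mathcal K=\mathcal T^*\mathcal T^2$ and $f_1,f_2\in L^2$ are nonnegative and nonzero.

The squared Hilbert-Schmidt norm of $\mathcal T$ is $\int_0^\infty\sqrt{2\pi/u}\,e^{-u^3/24-\lambda u}du<\infty$. So $\mathcal K$ is compact, with a strictly positive kernel. By Jentzsch's theorem [21], its spectral radius is a simple dominant eigenvalue with positive left and right eigenfunctions. The series therefore converges exactly when this radius is below 1. The radius decreases strictly with $\lambda$, because the kernel does.

On Schwartz functions, $\mathcal T$ is the inverse of $\mathcal A=\partial_y+\Theta'/2$. We have $\mathcal A\mathcal A^*=\mathcal A^*\mathcal A+\Theta''$ and $\mathcal H_\lambda=\mathcal A\mathcal A^*+\Theta''$. Since $\Theta'''=1$,
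$$\mathcal A^2\mathcal A^*=\mathcal H_\lambda\mathcal A+1.$$
At $\lambda=\lambda_*$, let $g>0$ be the zero mode of $\mathcal H_\lambda$. Then $\mathcal Tg$ is a positive Schwartz function fixed by $\mathcal A^2\mathcal A^*$, and hence by $\mathcal K$. The spectral radius is therefore 1 at $\lambda_*$. So $\lambda_*$ is the abscissa of convergence, which equals $\lim\varphi(K)/K$. ∎

By rescaling, the cost $\frac\zeta2[x(s)-x(t)]^2$ on an interval $I\subset[0,q_*)$ gives
$$\Psi_I=\varphi\big(\zeta^{1/3}\mu(I)\big).\tag{14}$$

**Lemma 4.** *If $\zeta(s,t)$ is continuous on $[0,q_*]^2$ and positive off the diagonal, then*
$$\lim_{z\to\infty}z^{-1/3}\,\Psi\Big(\frac z2\zeta(s,t)(s-t)^2\Big)=\lambda_*\int_0^{q_*}[x'(q)\zeta(q,q)]^{1/3}dq.$$

*Proof.* Cut $[0,q_*)$ into intervals $I_j$ of equal length $\eta$. The atom at $q_*$ is a further cell and contributes zero. Lemma 2(c) bounds $\Psi$ above by $\sum_j\Psi_{I_j}+O(\Lambda)$.

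For the lower bound, let $\zeta_j$ be the minimum of $\zeta$ over pairs within distance $\eta'$ of $I_j$. If $\eta$ is small enough for the given $\eta'$, then
$$\zeta(s,t)(s-t)^2\ge\sum_j\zeta_j\,\big|I_j\cap[s\wedge t,s\vee t]\big|^2.$$
For $|s-t|\le\eta'$ this follows from the choice of $\zeta_j$. Otherwise the right side is at most $\|\zeta\|_\infty\eta|s-t|$, while $\zeta$ is bounded below. The right side has nonnegative cross differences at every cut, so Lemma 2(c) applies to it.

On each $I_j$, compare the cost with multiples of $[x(s)-x(t)]^2$ and use Eq. 14 and Lemma 3. Then let $\eta\to0$ and $\eta'\to0$. ∎

### The side trees

Let $F_{st}=\mathbb E\log Z_{st}$. Let $f(q)$ be its value when $s$ and $t$ are the two roundings of $q$. Put
$$e_{st}=\tfrac12\sum_\triangle v_{kl}|x(k)-x(l)|.$$

**Lemma 5.**

*(a) $|\log\|Z_{st}\|_\theta-F_{st}|\le C\Lambda/m_{st}$ for $-z\le\theta\le m_{st}(1-z^{-3})$.*

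*(b) $F_{st}=f(s\vee t)-e_{st}+O(\Lambda/m_{st})$.*

*(c) $|f(r)-f(q)|\le C\Lambda\,[(r+h)^{-1}+z^{1/4}+z^{1/2}(q-r)]$ for $r\le q$.*

*Proof.* We use two standard facts [9]. Multiplying the points of a Poisson process of intensity $\propto u^{-1-m}du$ by independent copies of $X$ is equivalent, in law, to multiplying them by $\|X\|_m$. The sum of the points is a multiple of the positive stable variable $S_m$, for which
$$\mathbb ES_m^\theta=\Gamma(1-\theta/m)/\Gamma(1-\theta),\qquad\theta<m.\tag{15}$$

*(a)* If both levels are last, $Z_{st}=1$. Otherwise suppose, by symmetry, that $m=m_s<m'=m_t$. Summing over the children of the two nodes gives
$$Z_{st}=\sum_\alpha u_\alpha B_\alpha,\qquad B_\alpha=\sum_\gamma u_\gamma V(\omega_\alpha,\omega'_\gamma,\omega_{\alpha\gamma}).$$
Here the $\omega$'s are three independent i.i.d. families: the randomness below $\alpha$, the randomness below $\gamma$, and the Gaussians that involve both. The moments used below are finite. Indeed, Jensen's inequality over the Gaussians bounds them by moments of stable total masses, of order below their index.

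Conditioning on $\omega_\alpha$ gives $B_\alpha=\kappa(\omega_\alpha)S'$, where $S'\sim S_{m'}$ is independent of $\omega_\alpha$. If $t$ is last, $S'=1$. Conditioning instead on $\mathcal R=\{(u_\gamma,\omega'_\gamma)\}$ makes the $B_\alpha$ i.i.d. Hence
$$Z_{st}=\mathrm{const}\cdot S\,\mathbb E[B^m|\mathcal R]^{1/m},$$
with $S\sim S_m$ independent of $\mathcal R$.

Tilt the law of $\omega_\alpha$ by $\kappa(\omega_\alpha)^m$, and denote the new expectation by $\hat{\mathbb E}$. The laws of $S'$ and of $\mathcal R$ are unchanged. Thus $Z_{st}=\mathcal N\,S\,Y$, with $\mathcal N$ deterministic and $Y^m=\hat{\mathbb E}[S'^m|\mathcal R]$. By Jensen's inequality,
$$\|S'\|_\theta\le\|Y\|_\theta\le\|S'\|_m\qquad(\theta\le m).$$
Since $m\ge ch$ and $m'-m\ge ch$, Eq. 15 shows that these norms and $\|S\|_\theta$ are $e^{O(\Lambda/m)}$ throughout the stated range. The range contains $\theta=0$, so (a) follows.

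*(b), (c)* Let $q\ge s\vee t$ have roundings $(s',t')\neq(s,t)$. Summing over the nodes at these levels gives
$$Z_{st}=\sum_{\alpha,\gamma}\hat U_\alpha\hat U_\gamma\,Y_{\alpha\gamma}\,Z_{s't'}(\alpha,\gamma).$$
The factor $Y$ collects the Gaussian terms in $(s,s']\times(t,t']$. The factor $\hat U_\alpha$ collects the left $u$'s and the Gaussian terms with $k\in(s,s']$ and $l\le t$; $\hat U_\gamma$ is defined symmetrically. The four families are independent. Applying the first standard fact level by level replaces $\hat U_\alpha\hat U_\gamma$, in law, by $e^{-e_{st}}U_\alpha U_\gamma$, where now $U$ is the product of the $u$'s alone.

Take $\theta=m_{st}(1-z^{-3})$ and $\theta'=x(s'\vee t')+z^{-3}$, so that $\theta<\theta'<1$. For a lower bound, keep only the largest $U_\alpha$ and $U_\gamma$. For an upper bound, use subadditivity of the power $\theta'$, conditionally on the $U$'s. This gives
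$$\begin{aligned}e^{e_{st}}\|Z_{st}\|_\theta&\ge\|Y\|_\theta\,\|Z_{s't'}\|_\theta\prod_{L,R}\|\max U\|_\theta,\\ e^{e_{st}}\|Z_{st}\|_\theta&\le\|Y\|_{\theta'}\|Z_{s't'}\|_{\theta'}\prod_{L,R}\big\|(\textstyle\sum U^{\theta'})^{1/\theta'}\big\|_\theta.\end{aligned}$$

For $s'>s$, our choice of $\nu_k$ gives, by induction on the levels,
$$\mathbb E\,e^{-\sum_\alpha\phi(U_\alpha)}=\exp\Big[-\Big(\nu_{s'}\!\int(1-e^{-\phi(u)})u^{-1-x(s')}du\Big)^{m_s/x(s')}\Big].$$
Write $\Gamma_1=\Gamma(1-x(s')/m_{s'})$ and $\Gamma_2=\Gamma(1-x(s')/\theta')$; both lie in $[1,z^3]$. It follows that, in law,
$$\max U=\Gamma_1^{-1/x(s')}\mathcal E^{-1/m_s},\qquad\sum U^{\theta'}=(\Gamma_2/\Gamma_1)^{\theta'/x(s')}S_{m_s/\theta'},$$
with $\mathcal E$ a standard exponential. The single-tree norms above are therefore $e^{O(\Lambda/m_{st})}$.

Finally, $\log\|Y\|_\vartheta=\frac12\sum v_{kl}(\vartheta-x_{kl})$, and (a) applies to $Z_{s't'}$ at both exponents. We obtain
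$$F_{st}=f(q)-e_{st}+O\big(\Lambda/m_{st}+z(s'-s)(t'-t)(q-s\wedge t+h)\big).$$
The choice $q=s\vee t$ gives (b). Taking $s,t$ to be the roundings of $r$ gives
$$|f(r)-f(q)|\le C[\Lambda/(r+h)+z(q-r+h)^3].$$
Iterating this with steps of length $z^{-1/4}$ gives (c). ∎

### The typical cost matrix

Define
$$d(s,t)=\iint_{s\wedge t<k<l<s\vee t}\big[x(l)-\tfrac12x(k)\big]\,dk\,dl=\tfrac12\zeta_0(s,t)(s-t)^2.$$
The function $\zeta_0$ is continuous and of order $s\vee t$, and $\zeta_0(q,q)=x(q)/2$. We measure errors by
$$\varepsilon(q)=\Lambda^4[(q+h)^{-1}+z^{1/4}],\qquad\varepsilon_{st}=\varepsilon(s)+\varepsilon(t).$$
They satisfy
$$\int_{[0,r)}\varepsilon\,d\mu\le C\Lambda^5(1+rz^{1/4}),\qquad\int\varepsilon\,d\mu\le C\Lambda^5z^{1/4}.\tag{16}$$

A bar denotes the $\mathbb Q$-expectation conditional on the environment. Set
$$\kappa_{kl}=\bar\pi\{(s,t):(k,l)\in\triangle(s,t)\},\qquad\tilde G_{st}=G_{st}+\tfrac12[f(s)+f(t)].$$
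The matrices $\tilde G$ and $G$ have the same $\pi$. Since the marginals of $\bar\pi$ are $p$, we have $0\le\kappa_{kl}\le x(k\wedge l)$.

**Lemma 6.** *Outside a set of environments of $\mathbb Q$-probability $O(z^{-10})$, the following hold with conditional probability $1-O(z^{-10})$.*

*(a) $\tilde G_{st}=[1+O(1/\Lambda)]\,z\,d(s,t)+\sum_\triangle v_{kl}\kappa_{kl}+O(\varepsilon_{st})$.*

*(b) At every cut $r\ge z^{-1/4}$, the cross differences of $\tilde G$ are at least $-C\varepsilon_{s_1t_1}$.*

*(c) $\sum st\,\pi^-_{st}=O(z^{-3/4}\Lambda^3)$.*

*Proof. The environment.* Define
$$R=\max m_{st}|\log Z^\pm_{st}-F_{st}|,\qquad R_-=\max m_{st}(F_{st}-\log Z^\pm_{st})_+ .$$
Lemma 5(a) and a union bound give, under $\mathbb P$, $\mathbb Ee^{R/2}\le z^C$ and $\mathbb Ee^{\tau R_-}\le z^{C\tau}$ for $1\le\tau\le z$.

Let $G^0$ be obtained from $G$ by replacing every $\log Z^\pm_{st}$ with $F_{st}$. We have $1/m_{st}\le1/m_s+1/m_t$ and $\sum p_s/m_s\le C\Lambda$. Monotonicity and Eq. 12 then give
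$$-\tau R\le\Phi(G)-\Phi(G^0)\le\tau R_-,\qquad\tau=C\Lambda.$$
The density of the environment under $\mathbb Q$ is therefore at most $e^{\tau(R_-+\mathbb ER)}$, whose second moment is at most $e^{C\Lambda^2}$. By Cauchy-Schwarz, $\mathbb Q(R>\Lambda^3)=O(z^{-10})$. Fix an environment with $R\le\Lambda^3$.

*The spine.* Each $G_{st}$ is concave in $\xi$, so $\Phi(G)$ is concave in $\xi$. The conditional law of $\xi$ is thus a log-concave perturbation of a Gaussian. By the Brascamp-Lieb inequality [22], applied to its exponential tilts, the variance of a linear function stays below its Gaussian value, and the function is sub-Gaussian about its mean. (This inequality is also used after conditioning on a sampled state in Ref. [10].) Hence, with probability $1-O(z^{-10})$,
$$\Big|\sum(\xi_{kl}-\bar\xi_{kl})\Big|\le\Lambda\Big(\sum v_{kl}\Big)^{1/2}\tag{17}$$
simultaneously for all rectangles and all triangles $\triangle(s,t)$. Gaussian integration by parts gives
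$$\bar\xi_{kl}=v_{kl}(\kappa_{kl}+2\kappa^-_{kl})\ge0,\qquad\kappa^-_{kl}=\bar\pi^-\{s\ge k,\ t\ge l\}.$$

*The signs.* Eqs. 10 and 17, together with $\bar\xi\ge0$, give
$$G^-_{st}-G^+_{st}\ge c\,zst(s\vee t)-C\Lambda^3/m_{st}.$$
Therefore $G=G^++O(\varepsilon_{st})$. Moreover, with $\delta=\Lambda z^{-1/4}$, we have $\pi^-_{st}\le z^{-10}\pi_{st}$ whenever $st\ge\delta^2$. The marginals give $\pi\{st<\delta^2\}\le C\delta$, which proves (c). They also give $\kappa^-_{kl}\le C\delta\,\mathbf 1_{kl<\delta^2}+O(z^{-10})$, so that
$$\sum_{k,l}v_{kl}\kappa^-_{kl}\le Cz\delta^3\Lambda=C\Lambda^4z^{1/4}.$$

*The matrix.* Lemma 5(b) now gives
$$G_{st}=\sum_\triangle\Big[\xi_{kl}+\tfrac12v_{kl}\big(x_{kl}+|x(k)-x(l)|\big)\Big]-f(s\vee t)+O(\varepsilon_{st}).\tag{18}$$
By Lemma 5(c), this remains true when $f$ is evaluated at the unrounded overlaps. The deterministic part of the sum is $z\,d(s,t)+O(1)$.

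By Eq. 17 and Lemma 5(c), both $\sum_\triangle(\xi-\bar\xi)$ and $f(s)-f(t)$ are $O(\Lambda z^{1/2}|s-t|+\varepsilon_{st})$. Since $\Lambda z^{1/2}|s-t|\le z\,d/\Lambda+C\varepsilon_{st}$, we obtain (a).

For (b), let $J=\sum v_{kl}$ over the rectangle $(s_1,s_2]\times(t_1,t_2]$. By Eq. 9, the cross difference of the sum in Eq. 18 is the sum of the same terms over this rectangle. It is at least $crJ-\Lambda\sqrt J$. The cross difference of $-f(s\vee t)$ is $f(s_1\vee t_1)-f(s_2\wedge t_2)$. By Lemma 5(c), this is $O(\Lambda\sqrt J+\varepsilon_{s_1t_1})$. Finally,
$$crJ-C\Lambda\sqrt J\ge-C'\Lambda^2/r\ge-C''\varepsilon_{s_1t_1}.\qquad∎$$

### The computation of $\mathcal D(z)$

We now prove the Theorem. We work on the event of Lemma 6; its complement contributes $O(z^{-10})$ to bounded averages. The statement about signs is Lemma 6(c), so it remains to study $\sum\pi_{st}\psi\,(s-t)^2$. For every matrix $E$, concavity gives
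$$\Phi(\tilde G+E)-\Phi(\tilde G)\le\sum_{s,t}\pi_{st}E_{st}\le\Phi(\tilde G)-\Phi(\tilde G-E).\tag{19}$$

**(1) A first bound.** Since $\kappa_{kl}\le x(k\wedge l)$, Lemma 6(a) implies
$$\tfrac12z\,d-C\varepsilon_{st}\le\tilde G_{st}\le4z\,d+C\varepsilon_{st}.\tag{20}$$
Take $E=z\,d/2$ in Eq. 19. Lemmas 2 and 4 and Eq. 16 give
$$\sum\pi E\le\Psi(4z\,d)+O(\Lambda^5z^{1/4})\le Cz^{1/3}.$$
In particular, $\sum\bar\pi_{st}|s-t|^3\le Cz^{-2/3}$. For $l<k$ and $\eta=z^{-1/6}$ it follows that
$$\kappa_{kl}\le\bar\pi\{l-\eta\le t<l\}+\bar\pi\{s-t>\eta\}\le C\eta+Cz^{-2/3}\eta^{-3}\le C'z^{-1/6}.$$
The case $k<l$ is symmetric. Lemma 6(a) therefore improves to
$$[1-o(1)]\,z\,d-C\varepsilon_{st}\le\tilde G_{st}\le z\,d+o(z)(s-t)^2+C\varepsilon_{st},\tag{21}$$
with deterministic error terms.

**(2) Small overlaps.** Let $z^{-1/4}\le r\le q_*$ and $I=[0,r)$. Put
$$E=\tfrac12z\,d\,\mathbf 1_{s\vee t\le r/2},\qquad\hat G=\tilde G-E-C\varepsilon_{st}\mathbf 1_{I\times I}.$$
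By Lemma 6(b), $\hat G$ has nonnegative cross differences at $r$ if $C$ is large enough. It lies below $\tilde G-E$ and equals $\tilde G$ outside $I\times I$. Eq. 19 and Lemma 2 therefore give
$$\sum\pi E\le\Psi_I(\tilde G)-\Psi_I(\hat G)+C\Lambda.$$
By Eq. 20, the right side is at most $\Psi_I(4z\,d)+C\int_I\varepsilon\,d\mu+C\Lambda$. On $I\times I$ we have $d\le Cr[x(s)-x(t)]^2$. Eq. 14, Lemma 3 and Eq. 16 then give
$$\sum\pi E\le Cz^{1/3}r^{4/3}+C\Lambda^5rz^{1/4}.$$

On the shell $r/4<s\vee t\le r/2$ we have $E\ge czr(s-t)^2$. Sum over dyadic values of $r$. The remaining region $s\vee t\le z^{-1/4}$ contributes $O(z^{-3/4})$, by the marginals. Thus, for fixed $r_0\le q_*/2$,
$$\sum_{s\vee t\le r_0}\pi_{st}(s-t)^2\le Cr_0^{1/3}z^{-2/3}+C\Lambda^6z^{-3/4}.\tag{22}$$

**(3) The limit.** Suppose first that $\psi$ vanishes near 0, and set $E=\frac z2\psi(\frac{s+t}2)(s-t)^2$. For small $|\tau|$, the function $\zeta_0+\tau\psi$ is positive away from the origin. Eqs. 16 and 21 and Lemmas 2 and 4 give, uniformly on our event,
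$$z^{-1/3}\Phi(\tilde G+\tau E)\longrightarrow\lambda_*\int_0^{q_*}\Big[x'(q)\Big(\frac{x(q)}2+\tau\psi(q)\Big)\Big]^{1/3}dq.$$
The limit is differentiable at $\tau=0$. Apply Eq. 19 to $\tau E$, let $z\to\infty$, and then let $\tau\downarrow0$. We obtain
$$z^{2/3}\sum_{s,t}\pi_{st}\,\psi\Big(\frac{s+t}2\Big)(s-t)^2\longrightarrow\frac{2\lambda_*}3\int_0^{q_*}\psi(q)\,x'(q)^{1/3}\Big(\frac{x(q)}2\Big)^{-2/3}dq.$$
Eq. 22 removes the restriction on $\psi$. Averaging over $\mathbb Q$ and applying Lemma 1 gives Eq. 4. ∎

## References

1. S. Franz, G. Parisi, F. Ricci-Tersenghi, Overlap locking and non-perturbative effects in spin glasses. *PNAS* **123**, e2606171123 (2026); arXiv:2602.18399.
2. S. Franz, G. Parisi, M. A. Virasoro, Ultrametricity in an inhomogeneous simplest spin glass model. *Europhys. Lett.* **17**, 5 (1992).
3. D. Panchenko, The free energy in a multi-species Sherrington-Kirkpatrick model. *Ann. Probab.* **43**, 3494 (2015).
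4. J.-C. Mourrat, Nonconvex interactions in mean-field spin glass models. *Probab. Math. Phys.* **2**, 281 (2021).
5. Replica symmetry breaking in long-range spin glasses: the Dyson hierarchical model and the one-dimensional ring, with and without a random field. arXiv:2612.47081.
6. P. Lopatto, Full replica symmetry breaking in the Sherrington-Kirkpatrick model. arXiv:2607.11756.
7. D. Ruelle, A mathematical reformulation of Derrida's REM and GREM. *Commun. Math. Phys.* **108**, 225 (1987).
8. E. Bolthausen, A.-S. Sznitman, On Ruelle's probability cascades and an abstract cavity method. *Commun. Math. Phys.* **197**, 247 (1998).
9. D. Panchenko, *The Sherrington-Kirkpatrick Model* (Springer, 2013), Chap. 2.
10. P. M. Aronow, P. Lopatto, Quantitative Parisi formulas and fluctuations in the Sherrington-Kirkpatrick model. arXiv:2609.09103.
11. F. Guerra, F. L. Toninelli, The thermodynamic limit in mean field spin glass models. *Commun. Math. Phys.* **230**, 71 (2002).
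12. C. De Dominicis, I. Kondor, On spin glass fluctuations. *J. Physique Lett.* **45**, 205 (1984).
13. G. Parisi, L. Sarra, L. Talamanca, Study of longitudinal fluctuations of the Sherrington-Kirkpatrick model. *J. Stat. Mech.* 033302 (2019).
14. S. Jensen, N. Read, A. P. Young, Nontrivial maturation metastate-average state in a one-dimensional long-range Ising spin glass. *Phys. Rev. E* **104**, 034105 (2021).
15. G. Last, M. Penrose, *Lectures on the Poisson Process* (Cambridge Univ. Press, 2017), Chap. 4.
16. A. Prékopa, On logarithmic concave measures and functions. *Acta Sci. Math.* **34**, 335 (1973).
17. D. M. Cifarelli, E. Regazzini, Distribution functions of means of a Dirichlet process. *Ann. Statist.* **18**, 429 (1990).
18. D. Panchenko, A new representation of the Ghirlanda-Guerra identities with applications. arXiv:1108.0379.
19. M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.2.
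20. F. den Hollander, S. Jansen, R. Kotecký, E. Pulvirenti, The Widom-Rowlinson model: Mesoscopic fluctuations for the critical droplet. arXiv:1907.00453.
21. H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Sec. V.6.
22. H. J. Brascamp, E. H. Lieb, On extensions of the Brunn-Minkowski and Prékopa-Leindler theorems. *J. Funct. Anal.* **22**, 366 (1976).
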